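\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[A short proof of the restriction bounds for characters]{A short proof of the restriction bounds for characters of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Y.~Zhang found the sharp $L^p$ bounds, for every $p>0$, for irreducible characters of a compact simple Lie group restricted to submanifolds of a maximal torus. We give a short proof of the full theorem, including the critical exponent, the uniformity under translation, and the sharpness. A geometric series replaces the descent of characters to root subsystems, a single reflection replaces the case-by-case combinatorics, and a greedy choice of coordinates replaces the subdivision of the Weyl alcove. The classification of root systems is used only to tabulate the exponents.
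\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $U$ be a compact connected simple Lie group with a bi-invariant metric. Write $d$ for its dimension and $r$ for its rank, and fix a maximal torus $T$. Each irreducible character $\chi$ of $U$ is a Laplace--Beltrami eigenfunction,
\[
\Delta\chi=-N^2\chi,
\]
and has $L^2$ norm one for the Haar probability measure. This paper concerns the size of $\chi$ along submanifolds of $T$ as $N$ grows.

For eigenfunctions on an arbitrary compact manifold of dimension $d$, the basic restriction estimates are due to Burq--G\'erard--Tzvetkov \cite{BGT07} and Hu \cite{Hu09}. On a submanifold of dimension $k\leq d-3$, they bound the $L^p$ norm of a normalized eigenfunction by $CN^{(d-1)/2-k/p}$ for $p\geq 2$. In higher rank, Marshall \cite{Mar16} obtained better exponents on maximal flats, for joint eigenfunctions with regular spectral parameter. Building on \cite{Zha23}, Zhang \cite{Zha24} then settled the problem for characters, for all submanifolds of $T$ and all $p>0$. Our purpose is to give a simpler proof of that result.

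The exponents can be defined as follows. Let $\ft$ be the Lie algebra of $T$, let $\Sigma^+$ be a system of positive roots, and put $m=|\Sigma^+|=(d-r)/2$. For a linear subspace $P\subset\ft$ and $0\leq k\leq r$, set
\begin{equation}\label{nk}
n(P)=\#\{\alpha\in\Sigma^+:\ \alpha|_P\neq 0\},\qquad n_k=\min_{\dim P=k}n(P).
\end{equation}
Let $p_0=0$ and $p_k=k/n_k$ for $k\geq 1$. Since $n_r=m$, we have $p_r=2r/(d-r)$. The other values are in Table \ref{exponents}.

\begin{thm}[{Zhang \cite[Theorem 1.1]{Zha24}}]\label{main}
Let $S\subset T$ be a compact smooth submanifold of dimension $k$, $0\leq k\leq r$, and let $0<p\leq\infty$. There is a constant $C=C(U,S,p)$ such that, for every $x\in T$ and every irreducible character $\chi$ with $\Delta\chi=-N^2\chi$, $N>1$,
\begin{equation}\label{mainbound}
\|\chi\|_{L^p(xS)}\leq C\cdot
\begin{cases}
N^{m-k/p}, & p>p_k,\\
N^{m-n_k}(\log N)^{1/p_k}, & p=p_k,\\
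N^{m-n_k}, & 0<p<p_k.
\end{cases}
\end{equation}
Conversely, for each $k$ there are a compact smooth $k$-dimensional submanifold $S\subset T$ and a sequence of irreducible characters with $N\to\infty$ such that, for every $p>0$, the quantity $\|\chi\|_{L^p(S)}$ is comparable to the right side of \eqref{mainbound}.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
Type & $m$ & Best subdiagram with $j=1,\ldots,r-1$ nodes & $n_k=k/p_k$, $k=1,\ldots,r-1$\\
\hline
$A_r$ & $r(r+1)/2$ & $A_j$ & $kr-k(k-1)/2$\\
\hline
$B_r$, $C_r$ & $r^2$ & $B_j$, respectively $C_j$ & $2kr-k^2$\\
\hline
$D_r$ & $r(r-1)$ & $A_1,A_2,A_3$, then $D_j$ &
\begin{tabular}{c}
$2kr-k(k+1)$ for $k\leq r-3$,\\
then $m-3$, $m-1$
\end{tabular}\\
\hline
$E_6$ & $36$ & $A_1,A_2,A_3,D_4,D_5$ & $16,24,30,33,35$\\
\hline
$E_7$ & $63$ & $A_1,A_2,A_3,D_4,D_5,E_6$ & $27,43,51,57,60,62$\\
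\hline
$E_8$ & $120$ & $A_1,A_2,A_3,D_4,D_5,E_6,E_7$ & $57,84,100,108,114,117,119$\\
\hline
$F_4$ & $24$ & $A_1,B_2,B_3$ & $15,20,23$\\
\hline
$G_2$ & $6$ & $A_1$ & $5$\\
\hline
\end{tabular}
\medskip
\caption{The exponents $n_k$. The third column is explained in Section \ref{table}.}
\label{exponents}
\end{table}

These are the exponents of \cite{Zha24}.\footnote{In the arXiv version of \cite[Table 1]{Zha24}, the last three entries for $D_r$ have $2r(r-1)$ in place of $r(r-1)$. This is a misprint: the printed numbers exceed $m$, and the partial sums in \cite[Table 3]{Zha24} agree with our values.} Zhang derives restriction bounds for sums of matrix coefficients and for general eigenfunctions \cite[Theorems 1.2 and 1.3]{Zha24} from Theorem \ref{main}, and those deductions are unaffected by the change of proof.

\subsection*{Overview of proof and organization of paper}
The only earlier proof of Theorem \ref{main} that we know is the one in \cite{Zha24}. It subdivides a Weyl alcove at two scales, and on each piece it expands $\chi$ in characters of a root subsystem. It then compares all orders of deleting nodes from the extended Dynkin diagram, by an induction that rests on the classification. A six-step reduction finally leads to an elementary integral. We reach the same integral from three observations, with no use of alcoves or subsystem characters.

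First, dividing a trigonometric polynomial of degree $O(N)$ by a factor $t^\alpha-1$ multiplies the $\ell^1$ norm of its coefficients by at most $O(N)$. Applied to the Weyl numerator, this gives one pointwise bound valid on all of $T$ (Section \ref{characters}). Second, comparing a minimizer in \eqref{nk} with its mirror image shows that $n_k$ is strictly concave in $k$ (Section \ref{reflecting}). Third, if $k$ roots are chosen greedily as coordinates on $S$, then the definition of $n_1,\ldots,n_k$ turns the pointwise bound into a monomial in these coordinates (Section \ref{proof}). Sharpness is proved in Section \ref{sharpness}.

From \cite{Zha24} we keep the use of roots as local coordinates, the final integral, and the extremal characters. The pointwise bound and the concavity are also known as statements; what we contribute is their proofs and the way they are combined. Marshall \cite[Theorem 1.6]{Mar16} proved the pointwise bound near the identity for regular spectral parameters, and a piecewise version is in \cite[Lemmas 2.4 and 2.5]{Zha24}. A finer bound, which reflects the position of the highest weight, was recently obtained by Zhang \cite{Zha26} for $\mathrm{SU}(3)$, and in general by Li--Zhang \cite[Theorem 1.5]{LZ26} using parabolic double cosets and divided differences. The concavity is read off from a table in \cite[Lemma 3.1]{Zha24}, and related root counts go back to Stanton--Tomas \cite{ST78}. As for technique, our division step is a relative of Schur's classical inequality for polynomials. Greedy selection of a basis, and the comparison of a minimizer of a submodular function with its image under a symmetry, are standard devices in combinatorics.

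\subsection*{Notation}
The relation $a\lesssim b$ means $a\leq Cb$ with $C$ depending only on $U$, $S$ and $p$, and $a\asymp b$ means that also $b\lesssim a$. The distance from $\theta\in\R/\Z$ to $0$ is written $\|\theta\|$. Submanifolds may have boundary, and they carry their Riemannian measure.

\section{The characters on the maximal torus}\label{characters}

We use the textbook facts on compact groups and root systems found in \cite{BtD85,Bou02}. Weights are regarded as real linear forms on $\ft$, normalized so that the corresponding characters of $T$ are
\[
t^\nu=e^{2\pi i\nu(H)},\qquad t=\exp H.
\]
Let $W$ be the Weyl group and $\rho$ the half sum of the positive roots. If $\chi$ has highest weight $\lambda$, then the Weyl character formula says
\begin{equation}\label{weyl}
\chi(t)\prod_{\alpha\in\Sigma^+}(t^\alpha-1)=\sum_{\sigma\in W}(\det\sigma)\,t^{\sigma(\lambda+\rho)+\rho}.
\end{equation}
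We have $N^2=4\pi^2(|\lambda|^2+2(\lambda,\rho))$, and so every weight $\nu$ of $\chi$ satisfies $|\nu|\leq|\lambda|\leq N$.

For $\alpha\in\Sigma^+$ and $t=\exp H$, put
\[
w_\alpha(t)=1+N\|\alpha(H)\|\in[1,2N].
\]

\begin{lem}\label{pointwise}
For all $t\in T$,
\[
|\chi(t)|\lesssim N^m\prod_{\alpha\in\Sigma^+}w_\alpha(t)^{-1}.
\]
\end{lem}

\begin{proof}
For a trigonometric polynomial $f=\sum c_\nu t^\nu$, let $\|f\|_{\ell^1}=\sum|c_\nu|$. For $\Phi\subset\Sigma^+$, let
\[
f_\Phi(t)=\chi(t)\prod_{\alpha\in\Phi}(t^\alpha-1).
\]
The frequencies of $f_\Phi$ have length $\lesssim N$. Hence there is a positive integer $L\lesssim N$ such that, for every $\Phi$ and every root $\alpha$, the polynomials $f_\Phi$ and $t^{L\alpha}f_\Phi$ share no frequency. For $\alpha\in\Sigma^+\setminus\Phi$ this gives
\[
2\|f_\Phi\|_{\ell^1}=\|(t^{L\alpha}-1)f_\Phi\|_{\ell^1}
=\|(1+t^\alpha+\cdots+t^{(L-1)\alpha})f_{\Phi\cup\{\alpha\}}\|_{\ell^1}
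\leq L\|f_{\Phi\cup\{\alpha\}}\|_{\ell^1}.
\]
By \eqref{weyl}, $\|f_{\Sigma^+}\|_{\ell^1}\leq|W|$. Adding the missing roots to $\Phi$ one at a time, we get $|f_\Phi(t)|\lesssim N^{m-|\Phi|}$. Therefore
\[
|\chi(t)|\prod_{\alpha\in\Sigma^+}\bigl(1+N|t^\alpha-1|\bigr)=\sum_{\Phi\subset\Sigma^+}N^{|\Phi|}|f_\Phi(t)|\lesssim N^m.
\]
The lemma follows because $|t^\alpha-1|\geq\|\alpha(H)\|$.
\end{proof}

\section{Reflecting a minimal subspace}\label{reflecting}

\subsection{Concavity}
Call a subspace $P\subset\ft$ \emph{minimal} if $n(P)=n_{\dim P}$. Put $q_j=n_j-n_{j-1}$ for $1\leq j\leq r$, so that $n_k=q_1+\cdots+q_k$.

\begin{lem}\label{concave}
We have $q_1>q_2>\cdots>q_r=1$. Every minimal subspace is the common kernel of the roots that vanish on it.
\end{lem}

\begin{proof}
Let $P$ be minimal of dimension $j$, where $0<j<r$. Since $U$ is simple, $W$ acts irreducibly on $\ft$. So the reflection in some $\beta\in\Sigma^+$ carries $P$ to a subspace $P'\neq P$. Then $\beta$ is nonzero on $P$, and hence on $P'$. The reflection fixes the hyperplane $P\cap\ker\beta$ of $P$, so $P\cap P'=P\cap\ker\beta$. Thus $P\cap P'$ and $P+P'$ have dimensions $j-1$ and $j+1$, and
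\[
n_{j-1}+n_{j+1}\leq n(P\cap P')+n(P+P')<n(P)+n(P')=2n_j.
\]
To see the middle inequality, count root by root. A root that is nonzero on $P+P'$ is nonzero on at least one of $P,P'$, and a root that is nonzero on $P\cap P'$ is nonzero on both. The root $\beta$ is counted once on the left and twice on the right.

This proves $q_{j+1}<q_j$. Distinct positive roots have distinct kernels, so $n_{r-1}=m-1$ and $q_r=1$.

Finally, let $P$ be any minimal subspace, and let $Q\supset P$ be the common kernel of the roots that vanish on $P$. Then $n_{\dim Q}\leq n(Q)=n(P)=n_{\dim P}$. Since $n_j$ is strictly increasing, $Q=P$.
\end{proof}

In particular, for $0<k<r$ we have $k<n_k<m$, that is, $0<p_k<1$ and $m-k/p_k>0$.

\subsection{The values of the exponents}\label{table}
This subsection only verifies Table \ref{exponents}, and is not used later. By duality, $m_j:=m-n_{r-j}$ is the largest number of positive roots in a $j$-dimensional subspace of $\ft^*$. By Lemma \ref{concave}, a subspace attaining this number is spanned by roots. Every subspace spanned by roots is $W$-conjugate to one spanned by simple roots \cite[Ch.~VI, \S1.7, Proposition 24]{Bou02}. So $m_j$ is the largest number of positive roots belonging to a subdiagram with $j$ nodes of the Dynkin diagram.

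As $m_j$ is the sum of the $j$ smallest $q_i$, we have $m_a+m_b<m_{a+b}$ when $a,b\geq1$ and $a+b\leq r$. A best subdiagram is therefore connected. The types $A_j$, $B_j$, $C_j$, $D_j$ have $j(j+1)/2$, $j^2$, $j^2$, $j(j-1)$ positive roots, and the counts for the exceptional types are in the second column of the table. Taking the largest count among connected subdiagrams gives the third column, and $n_k=m-m_{r-k}$ gives the fourth.

\section{Proof of Theorem \ref{main}}\label{proof}

If $k=0$ or $p=\infty$, then \eqref{mainbound} follows from $|\chi|\lesssim N^m$. Assume from now on that $k\geq1$ and $p<\infty$.

\medskip
\textbf{Step 1} (roots as coordinates).
Fix $y\in S$, and let $P\subset\ft$ be the tangent space of $S$ at $y$, translated to the identity. Call a $k$-tuple $\gamma=(\gamma_1,\ldots,\gamma_k)$ of positive roots a \emph{frame} if it restricts to a basis of $P^*$. Each frame defines a homomorphism
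\[
\pi_\gamma:T\to(\R/\Z)^k,\qquad \exp H\mapsto(\gamma_1(H),\ldots,\gamma_k(H)).
\]
There are finitely many frames. By the inverse function theorem, $y$ has a neighborhood $V$ in $S$ on which every $\pi_\gamma$ is injective with Jacobian bounded away from zero. Thus, for every measurable $h\geq0$,
\begin{equation}\label{coordinates}
\int_{xV}h(\pi_\gamma(t))\,dt=\int_V h\bigl(\pi_\gamma(x)+\pi_\gamma(t)\bigr)\,dt\lesssim\int_{(\R/\Z)^k}h(\theta)\,d\theta,
\end{equation}
uniformly in $x\in T$. Finitely many such $V$ cover $S$, so it is enough to estimate $\int_{xV}|\chi|^p$.

\medskip
\textbf{Step 2} (the greedy frame).
Given $t\in T$, start from $P_k=P$ and do the following for $j=k,k-1,\ldots,1$. Among the positive roots that are nonzero on $P_j$, choose $\gamma_j$ with $w_{\gamma_j}(t)$ least, and put
\[
s_j=w_{\gamma_j}(t),\qquad P_{j-1}=P_j\cap\ker\gamma_j.
\]
Then $\dim P_j=j$, and $\gamma$ is a frame because $P_0=0$. The set of candidates shrinks as $j$ decreases, so $s_1\geq\cdots\geq s_k$.

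By \eqref{nk} there are at least $n_j$ candidates at stage $j$, and each has $w_\alpha(t)\geq s_j$. List all $m$ numbers $w_\alpha(t)$ in decreasing order. Those in positions $n_{j-1}+1,\ldots,n_j$ are then at least $s_j$, and those after position $n_k$ are at least $1$. Lemma \ref{pointwise} gives
\[
|\chi(t)|\lesssim N^m s_1^{-q_1}\cdots s_k^{-q_k}.
\]

For $\theta\in(\R/\Z)^k$, now write $s_j=1+N\|\theta_j\|$. Let $h(\theta)=\prod_j s_j^{-pq_j}$ if $s_1\geq\cdots\geq s_k$, and $h(\theta)=0$ otherwise. We have shown that $|\chi|^p\lesssim N^{mp}\sum_\gamma h\circ\pi_\gamma$ on all of $T$, the sum being over frames. By \eqref{coordinates},
\begin{equation}\label{reduction}
\int_{xV}|\chi|^p\lesssim N^{mp-k}I(p),\qquad
I(p):=\int_{1\leq s_k\leq\cdots\leq s_1\leq 2N}s_1^{-pq_1}\cdots s_k^{-pq_k}\,ds.
\end{equation}

\medskip
\textbf{Step 3} (the integral).
For $0<j<k$, Lemma \ref{concave} shows that the mean of $q_{j+1},\ldots,q_k$ is strictly less than the mean $1/p_k$ of $q_1,\ldots,q_k$. So there is $p^*>p_k$ such that
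\[
e_j:=k-j-p(q_{j+1}+\cdots+q_k)>0\qquad\text{for }0<j<k,\ \ 0<p\leq p^*.
\]
For $p\leq p^*$, extend the ranges of $s_k,\ldots,s_2$ down to $0$ and integrate these variables in that order. The integral over $0<s_{j+1}\leq s_j$ has integrand $s_{j+1}^{e_j-1}$, up to a constant, and yields $s_j^{e_j}/e_j$. We are left with
\[
I(p)\lesssim\int_1^{2N}s^{k-1-pn_k}\,ds\lesssim
\begin{cases}
1, & p_k<p\leq p^*,\\
\log N, & p=p_k,\\
N^{k-pn_k}, & 0<p<p_k.
\end{cases}
\]
Here $\log 2N\lesssim\log N$, since the spectrum is discrete and $N>1$. For $p>p^*$ we have $I(p)\leq I(p^*)\lesssim1$, because all $s_j\geq 1$. Inserting these bounds in \eqref{reduction} and taking $p$th roots proves \eqref{mainbound}, with a constant independent of $x$. \qed

\section{Sharpness of Theorem \ref{main}}\label{sharpness}

Let $P$ be a minimal subspace of dimension $k$. By Lemma \ref{concave} it is cut out by roots, and roots take integer values on the lattice $\ker(\exp|_{\ft})$. So $\Gamma=P\cap\ker(\exp|_{\ft})$ is a lattice in $P$, and $S=\exp P\cong P/\Gamma$ is a subtorus of dimension $k$.

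Following \cite[Section 5]{Zha24}, let $\chi$ have highest weight $(M-1)\rho$, where $M\to\infty$. We take $M$ odd, so that this weight lies in the root lattice and $\chi$ is defined whether or not $U$ is simply connected. Then $N\asymp M$. Comparing \eqref{weyl} with its special case $\lambda=0$ at the point $t^M$, we find
\begin{equation}\label{product}
|\chi(t)|=\prod_{\alpha\in\Sigma^+}\bigl|1+t^\alpha+\cdots+t^{(M-1)\alpha}\bigr|.
\end{equation}
The value at the identity is $M^m$, which settles the cases $k=0$ and $p=\infty$.

Let $k\geq1$ and $p<\infty$, and take $t=\exp(X/M)$ with $0\neq X\in P$. The $m-n_k$ positive roots that vanish on $P$ each contribute a factor $M$ to \eqref{product}. Each of the other $n_k$ contributes
\[
\left|\frac{\sin\pi\alpha(X)}{\sin(\pi\alpha(X)/M)}\right|\gtrsim\frac{M\,|\sin\pi\alpha(X)|}{|X|}.
\]
Hence
\[
|\chi(\exp(X/M))|\gtrsim M^m|X|^{-n_k}g(X),\qquad
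g(X):=\prod_{\alpha\in\Sigma^+,\ \alpha|_P\neq0}|\sin\pi\alpha(X)|.
\]
The function $g$ is $\Gamma$-periodic and positive almost everywhere on $P$.

Let $D$ be the parallelepiped spanned by a basis of $\Gamma$. For $s=1,\ldots,M$, the shell $sD\setminus(s-1)D$ consists, up to a null set, of $s^k-(s-1)^k\geq s^{k-1}$ translates of $D$ by $\Gamma$. On this shell $|X|\lesssim s$. Therefore
\[
\int_S|\chi|^p=M^{-k}\int_{MD}|\chi(\exp(X/M))|^p\,dX
\gtrsim M^{mp-k}\Bigl(\int_D g^p\Bigr)\sum_{s=1}^M s^{k-1-pn_k}.
\]
The sum is comparable to $1$, $\log M$ or $M^{k-pn_k}$ according as $p>p_k$, $p=p_k$ or $p<p_k$. Since $M\asymp N$, this matches \eqref{mainbound} in all three ranges. Neither $S$ nor the sequence of characters depends on $p$, so the proof of Theorem \ref{main} is complete. \qed

\begin{thebibliography}{BGT07}

\bibitem[Bou02]{Bou02}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, Berlin, 2002.

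\bibitem[BtD85]{BtD85}
T.~Br\"ocker and T.~tom Dieck, \emph{Representations of compact Lie groups}, Graduate Texts in Mathematics 98, Springer, New York, 1985.

\bibitem[BGT07]{BGT07}
N.~Burq, P.~G\'erard, and N.~Tzvetkov, \emph{Restrictions of the Laplace--Beltrami eigenfunctions to submanifolds}, Duke Math. J. \textbf{138} (2007), 445--486.

\bibitem[Hu09]{Hu09}
R.~Hu, \emph{$L^p$ norm estimates of eigenfunctions restricted to submanifolds}, Forum Math. \textbf{21} (2009), 1021--1052.

\bibitem[LZ26]{LZ26}
X.~Li and Y.~Zhang, \emph{Rootwise estimates for Weyl alternants}, arXiv:2609.32214.

\bibitem[Mar16]{Mar16}
S.~Marshall, \emph{$L^p$ norms of higher rank eigenfunctions and bounds for spherical functions}, J. Eur. Math. Soc. \textbf{18} (2016), 1437--1493.

\bibitem[ST78]{ST78}
R.~J. Stanton and P.~A. Tomas, \emph{Polyhedral summability of Fourier series on compact Lie groups}, Amer. J. Math. \textbf{100} (1978), 477--493.

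\bibitem[Zha23]{Zha23}
Y.~Zhang, \emph{On Fourier restriction type problems on compact Lie groups}, Indiana Univ. Math. J. \textbf{72} (2023); arXiv:2005.11451.

\bibitem[Zha24]{Zha24}
Y.~Zhang, \emph{Bounds of restriction of characters to submanifolds}, arXiv:2402.03178.

\bibitem[Zha26]{Zha26}
Y.~Zhang, \emph{Pointwise character bounds for $\mathrm{SU}(3)$}, arXiv:2604.17589.

\end{thebibliography}

\end{document}
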